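# Height and shape of rogue waves in highly nonlocal media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue wave formation is studied analytically in the nonlocal nonlinear Schrödinger (NLS) system of nematic and thermal media. Simulations have shown that nonlocality weakens modulation instability and yet enhances extreme events, within a finite window of the nonlocal parameter $\nu$. Here it is proved that the enhancement has no upper limit once lengths are scaled with the response length $\sqrt\nu$. For a broad beam carrying noise of fixed strength, the probability that the amplitude stays below $H$ is at most $CH^7\nu^{-1/4}$. For a smooth beam, and for a weakly perturbed continuous wave, the first event is determined to leading order. It is a Pearcey function, of height proportional to $\nu^{1/8}$ and $\nu^{1/24}$ respectively. In the cubic NLS equation the latter wave has height $1+\sqrt2$.

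---

Rogue waves are short-lived peaks that rise far above the field around them. Most of their theory rests on the cubic NLS equation, where modulation instability (MI) of a continuous wave (cw) leads to the Peregrine soliton and the Akhmediev breather [1,2]. These solutions describe the first peak of a broad focusing pulse [3] and of a weakly perturbed cw [4]. Neither exceeds three times its background.

In nematic liquid crystals and thermal media the nonlinearity is nonlocal, and MI is weakened [5]. Horikis and Ablowitz [6] nevertheless found numerically that a noisy Gaussian beam produces more and larger rogue events than in the cubic case when $10\lesssim\nu\lesssim110$. They also found that these events do not have the Peregrine shape. Later, the Peregrine soliton was continued numerically up to $\nu\approx0.2$ [7]. To our knowledge, no growth law for the events has been proved.

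We show that the events at large $\nu$ are caustics. Caustics have been linked to optical rogue waves in experiments [8], and the Pearcey function is the classical diffraction pattern of a cusp [9]. It appears in formal weakly nonlinear theory [10], in simulations of a fluid with cosine interaction [11], and in a free-particle model of gravitational collapse [12]. For Hartree equations, rigorous WKB theory applies before the caustic [13], and the one-dimensional Vlasov limit beyond it is known in a weak sense [14]. Neither gives the height of the peak. We obtain the height for the fully nonlinear system, whose ray force is itself singular at the focus.

With the coefficients used in [6], the system is

$$
iu_z+\tfrac12u_{xx}+2\theta u=0,\qquad \nu\theta_{xx}-2\theta=-2|u|^2. \tag{1}
$$

We work in a periodic box of length $L$, where $H^1$ solutions are global and smooth data remain smooth. A modulation of the unit cw with wavenumber $k$ grows at the rate $\Omega$ given by

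$$
\Omega^2=\frac{4k^2}{\nu k^2+2}-\frac{k^4}{4}.
$$

This is concave in $k^2$, with its maximum at $\nu k^3+2k=4$. Thus $k_{\max}\sim(4/\nu)^{1/3}$, and $\Omega_{\max}\sim2/\sqrt\nu$ tends to zero.

For fields of period $2\pi/k$, let $\bar\rho$ be the conserved mean intensity and set

$$
y=kx,\quad t=\frac{2z}{\sqrt\nu},\quad \varepsilon=\frac{k^2\sqrt\nu}{2},\quad \mu^2=\frac{2}{\nu k^2},\quad u=e^{2i\bar\rho z}\psi .
$$

Then, on the circle of length $2\pi$,

$$
i\varepsilon\psi_t+\tfrac{\varepsilon^2}{2}\psi_{yy}=V[|\psi|^2]\psi,\qquad (\partial_y^2-\mu^2)V[\rho]=\rho-\bar\rho, \tag{2}
$$

where $V[\rho]$ has mean zero. Explicitly,

$$
V[\rho]_y=G*\rho,\qquad G(y)=\frac{\sinh\mu(\pi-y)}{2\sinh\mu\pi}\quad(0<y<2\pi).
$$

We have $|G|\le\frac12$, $\int G=0$ and $G'=\delta_0-\kappa$, where $\kappa\ge0$ is Lipschitz with integral one and Fourier multiplier $\mu^2/(n^2+\mu^2)$. Below, $\|\cdot\|$ is the $L^2$ norm, and constants are independent of $\varepsilon$ unless stated otherwise.

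We first consider the experiment of [6], a broad beam with noise. Take $k=2\pi/L$ and fix $\mu>0$. Then $L=\pi\mu\sqrt{2\nu}$ and $\varepsilon=\mu^{-2}\nu^{-1/2}$. The input is

$$
\psi(y,0)=A_0(y)+\sum_n\sqrt{\varepsilon\varphi(\varepsilon n)}\;\xi_ne^{iny}, \tag{3}
$$

where the $\xi_n$ are independent standard complex Gaussians and $\varphi\ge0$ is smooth with compact support. As $\nu\to\infty$, the noise has fixed power $\int\varphi$ and fixed correlation length in $x$.

**Theorem 1.** *Let $A_0$ be smooth, positive and nonconstant, for example a periodized Gaussian. There are $t_*,c_0>0$, depending only on $A_0$ and $\mu$, such that if $\int|\varphi'|\le c_0$, then for all $H\ge1$*

$$
\mathbb P\Big(|u(x,z)|\le H\ \text{ for all }x\text{ and all }0\le z\le t_*\sqrt\nu/2\Big)\le C H^7\nu^{-1/4}.
$$

*The constant $C$ depends only on $A_0,\mu,\varphi$.*

Any noise power is allowed, provided its band is wide enough. The noise in (3) is a Gaussian trigonometric polynomial of degree $O(1/\varepsilon)$ and bounded variance, so the input maximum is $O(\sqrt{\log\nu})$ in probability. Hence the amplification exceeds $\nu^\sigma$, for each $\sigma<1/28$, with probability tending to one. In particular, the threshold 3 used in [6] is passed with probability tending to one. In the other direction, conservation of energy gives $\|\psi_y\|=O(1/\varepsilon)$, so $\max|u|=O(\nu^{1/4})$ in probability for all $z$.

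The proof compares the wave with a Vlasov system of rays, a description familiar for incoherent light in nonlocal media [15]. The comparison adapts Hauray's one-dimensional weak–strong stability argument [16].

*Proof. Step 1: the rays form a caustic.* Put $\rho_0=A_0^2$ and $M_0=\int\rho_0$. Transport the measure

$$
f_0=\rho_0(y)\delta_0(p)+\varphi(p)
$$

by $\dot y=p$, $\dot p=-E$, where $E=G*\rho^{\rm cl}$ and $\rho^{\rm cl}$ is the spatial density of the transported measure. Write $\rho^{\rm cl}=\rho_c+\int\varphi+\varrho$. Here $\rho_c$ is carried by the beam rays $X(a,t)$, which start at rest from $a$, and $\varrho$ is the fluctuation of the noise density. With $J=X_a$, we have $\rho_c(X)=\rho_0/J$.

A local solution follows by contraction in the sup norm among Lipschitz forces. Indeed, bounded densities give Lipschitz forces. Moving all rays by at most $d$ changes the force by at most $C(1+\|\rho^{\rm cl}\|_\infty)d$, since $G$ is Lipschitz apart from one jump.

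Momenta change by at most $\Delta(t)=\int_0^t\|E\|_\infty$. Therefore

$$
\|\varrho\|_\infty\le2c_0\Delta,\qquad \Delta'\le M_0/2+2\pi c_0\Delta .
$$

For $c_0\le1$ this gives $\|\varrho\|_\infty\le C(t_*)c_0$ on $[0,t_*]$. Next, $E_y=\rho_c-b$, where $b=\kappa*(\rho_c+\varrho)-\varrho$ is bounded. It is also Lipschitz in $y$, because $\varphi$ and the flow are. Integrating $E_y$ between two rays shows that $X$ is $C^{1,1}$ in $a$ and

$$
J_{tt}=-E_y(X)J=-\rho_0+b(X,t)J. \tag{4}
$$

So $J,J_t,J_{tt}$ are bounded, and the solution continues as long as $\min J$ stays positive.

Let $I=-\int\rho_0J_t/J\,da$. By (4) and Cauchy–Schwarz,

$$
I'\ge I^2/M_0+Q-C(t_*)c_0,\qquad Q=\int\rho_c(\rho_c-\kappa*\rho_c)\,dy\ge0 .
$$

Some nonconstant Fourier mode of $\rho_0$ is nonzero, and $|X-a|\le Ct^2$ for $t\le1$. Hence $Q\ge2q_0>0$ on an interval $[0,t']$, with $q_0,t'$ independent of $\varphi$. Set $t_*=t'+2M_0/(q_0t')+1$, and then choose $c_0$ so that

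$$
C(t_*)c_0\le\min\{q_0,\ (q_0t')^2/2M_0\}.
$$

While the solution exists, $I(t')\ge q_0t'$ and afterwards $I'\ge I^2/2M_0$. This forces blow-up before $t_*$. Thus $J$ first vanishes at some point $(a_c,t_c)$ with $t_c<t_*$.

Write $s=t_c-t$. At every zero of $J(\cdot,t_c)$ we have $J_t<0$. Otherwise, since (4) makes $J$ strictly concave in $t$ nearby, $J$ would be negative just before $t_c$. By compactness $J\ge cs$, so

$$
\|\rho^{\rm cl}\|_\infty+\|E_y\|_\infty\le C/s. \tag{5}
$$

Let $y(t)$ be the position at time $t<t_c$ of a ray leaving $(y',p')$ at time $t'$. The integral form of the variational equation has kernel bounded by $C(t-t'')/(t_c-t'')\le C$. Gronwall's inequality gives

$$
|\partial_{y'}y|\le C,\qquad|\partial_{p'}y|\le C(t-t'),\qquad|\partial_{y'}p|\le C(1+|\log s|). \tag{6}
$$

The flow preserves area, so the last bound also controls the $y$-derivative of the initial momentum along the backward flow. Hence $\varrho$ and $b$ have Lipschitz constant $O(1+|\log s|)$, which is integrable in time. Differentiating (4) in $a$ now gives $|J_a|\le C$, and therefore

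$$
J(a,t)\le C(s+|a-a_c|). \tag{7}
$$

*Step 2: a bounded wave follows the rays.* Put $N=H^2$. We may assume $\varepsilon N\le1$. Let $\mathcal B$ be the event that $|\psi|^2\le N$ on $[0,t_*]$ and $\|\psi\|^2\le C_1$. The conserved quantity $\|\psi\|^2$ has bounded mean and variance $O(\varepsilon)$. For large $C_1$, the second condition thus fails with probability $O(\varepsilon)$. On $\mathcal B$ we have $|V_{yy}|\le N$.

Set $h=(\varepsilon/N)^{1/2}$ and $d=\varepsilon/h=Nh=(\varepsilon N)^{1/2}$. Let $\chi$ be a real, even, $L^2$-normalized smooth bump rescaled to $[-h,h]$, and define

$$
\mathcal F_\chi(y,p)=\frac1{\sqrt{2\pi\varepsilon}}\int\psi(y+r)\chi(r)e^{-ipr/\varepsilon}dr,\qquad f=|\mathcal F_\chi|^2 .
$$

The spatial density of $f$ is $\rho_h=\chi^2*|\psi|^2\le N$. We claim that

$$
f_t+pf_y-V_yf_p=\partial_yR_1+\partial_pR_2,\qquad\|R_1\|_{L^1}+\|R_2\|_{L^1}\le Cd. \tag{8}
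$$

Since $\varepsilon\partial_y\mathcal F_\chi=ip\mathcal F_\chi-\varepsilon\mathcal F_{\chi'}$, diffraction gives $R_1=\varepsilon\,\mathrm{Im}(\overline{\mathcal F_\chi}\mathcal F_{\chi'})$. Its $L^1$ norm is $O(\varepsilon/h)$.

For the potential, write $f$ as a double integral in $r,r'$. Its time derivative acquires the factor

$$
-\frac i\varepsilon(r-r')\int_0^1V_y\big(y+\varsigma r+(1-\varsigma)r'\big)d\varsigma ,
$$

and $-i(r-r')/\varepsilon$ acts as $\partial_p$. On $|r|\le h$, write $V_y(y+r)=V_y(y)+U(r)$. Extend $U$ to a function supported in $[-2h,2h]$ with $|U|\le CNh$ and $|U'|\le CN$. Then

$$
\|\hat U\|_{L^1}\le C(\|U\|\,\|U'\|)^{1/2}\le CNh .
$$

Each Fourier mode of $U$ factors in $r$ and $r'$. Cauchy–Schwarz and Plancherel therefore give $\int|R_2|\,dp\le CNh\,\rho_h(y)$, which proves (8).

Let $D=G*(\rho_h-\rho^{\rm cl})$ and $W=\|D\|_{L^1}$. Then $|V_y-E|\le|D|+d$. Moreover $\rho_h=\rho^{\rm cl}+D_y+\kappa*(\rho_h-\rho^{\rm cl})$ and $\int|D|D_y=0$. By (5),

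$$
\int|D|\rho_h\,dy\le CW/s. \tag{9}
$$

Fix $t<t_c$. By duality, $W(t)=\int\zeta\,(\rho_h-\rho^{\rm cl})(t)$ with $\zeta(y)=\int G(\tilde y-y)\operatorname{sgn}D(\tilde y,t)\,d\tilde y$. This function has $|\zeta|\le\pi$ and $|\zeta'|\le2$. Test (8) against $\zeta(y(t))$, regarded as a function of $(y',p',t')$. The factor $t-t'$ in (6) cancels the singularity in (9), and we obtain

$$
W(t)\le W_0(t)+Cd+C\int_0^tW(t')\,dt'. \tag{10}
$$

Here $W_0(t)=\int\big|\int G(\tilde y-y(t))\,(f(0)-f_0)\big|\,d\tilde y$, where the inner integral is over the initial points of the rays.

*Step 3: the input error.* Split $f(0)-f_0$ into $\mathbb Ef(0)-f_0$ and $f(0)-\mathbb Ef(0)$.

The mean $\mathbb Ef(0)$ is the sum of the transforms of $A_0$ and of the individual modes in (3). The window smears position by $O(h)$ and momentum by $O(\varepsilon/h)$ in mean square. Replacing the sum over $n$ by an integral costs $O(\varepsilon)$. Against the Lipschitz functions $\zeta(y(t))$, the first part therefore contributes $O(d)$.

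For fixed $\tilde y$, the integral $\int G(\tilde y-y(t))f(0)$ is a Hermitian form $\langle\mathcal T\psi(0),\psi(0)\rangle$ with $\mathcal T$ deterministic and $\|\mathcal T\|\le\frac12$. Put $c_n^2=\varepsilon\varphi(\varepsilon n)$. The variance of the form is at most

$$
C\max_nc_n^2\,\|\mathcal TA_0\|^2+C\sum_{n,m}c_n^2c_m^2|\mathcal T_{nm}|^2\le C\varepsilon .
$$

Hence $\mathbb EW_0(t)\le Cd$. By (10) and Gronwall's inequality, $\mathbb E[W(t)1_{\mathcal B}]\le Cd$ uniformly for $t<t_c$.

*Step 4: a bounded wave cannot follow the rays into the caustic.* By (7), the labels $|a-a_c|\le s$ lie within $l/2$ of $X(a_c,t)$, where $l=C_2s^2$. Take the tent function $\zeta=(l-|y-X(a_c,t)|)_+$. On $\mathcal B$,

$$
\int\zeta\rho^{\rm cl}\ge ls\min\rho_0,\qquad\int\zeta\rho_h\le Nl^2,\qquad\Big|\int\zeta(\rho_h-\rho^{\rm cl})\Big|\le W+Cl^2 .
$$

Choosing $s=c/N$ with $c$ small gives $W(t_c-s)\ge c'N^{-3}$ on $\mathcal B$. By Markov's inequality,

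$$
\mathbb P(\mathcal B)\le CdN^3=C\varepsilon^{1/2}H^7 .
$$

Since $\varepsilon^{1/2}=\mu^{-1}\nu^{-1/4}$, the theorem follows. ∎

We now turn to the shape and the exact height of the events. Define the Pearcey function

$$
\mathcal P(Y,T)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{i(p^4/4-Tp^2/2+pY)}dp .
$$

It solves $i\mathcal P_T+\frac12\mathcal P_{YY}=0$, is bounded, and tends to zero at infinity [9]. Let $P_*=\max|\mathcal P|$.

Suppose rays of weight $\rho_0$ first focus at $(a,t)=(0,t_c)$, with $\alpha=-J_t>0$ and $\beta=J_{aa}>0$ there. The associated scales are

$$
\ell=\Big(\frac{6\varepsilon}{\alpha\beta}\Big)^{1/4},\quad\lambda=\frac{\beta\ell^3}6,\quad\tau=\frac{\lambda^2}\varepsilon,\quad\mathcal H=\sqrt{\rho_0(0)}\Big(\frac{6\alpha}{\beta\varepsilon}\Big)^{1/4}.
$$

For a fixed $T_1>0$, we measure the error by

$$
\mathcal R=\sup_{|y|\le\pi,\ t\le t_c+\tau T_1}\left|\frac{|\psi(y,t)|}{\mathcal H}-\Big|\mathcal P\Big(\frac y\lambda,\frac{t-t_c}\tau\Big)\Big|\right| .
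$$

The supremum covers a whole period and all times since the input. If $\mathcal R\to0$ and $T_1$ is large, the maximum amplitude up to and through the first event is $(P_*+o(1))\mathcal H$.

**Theorem 2 (smooth beam).** *Let $A_0$ be smooth, even and positive, with a unique and nondegenerate maximum at $0$. Let $\psi(\cdot,0)=A_0$ and $k=2\pi/L$. There is $\mu_0>0$ such that $\mathcal R\to0$ as $\varepsilon\to0$, uniformly for $0<\mu\le\mu_0$. Here $t_c,\alpha,\beta$ are those of the beam rays, and $\mathcal H\asymp L^{1/2}\nu^{-1/8}$. At fixed $\mu$, the height is thus asymptotic to a constant times $\nu^{1/8}$.*

**Theorem 3 (cw with weak noise).** *Let $L/\nu^{1/3}\to\infty$, and suppose the largest growth rate in the box is attained at a single $k>0$. Use this $k$ in (2). Let $u(x,0)=1+\delta r_0(x)$, where $r_0\in H^1$ has a nonzero component along the fastest growing mode. There are a shift of $x$ and times $t_c(\delta)$ such that*

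$$
\lim_{\nu\to\infty}\limsup_{\delta\to0}\mathcal R=0
$$

*in every period $2\pi/k$ of the box, with $\rho_0=\beta=1$ and $\alpha=\sqrt\nu\,\Omega(k)/2$. The first crests have height*

$$
\big(108^{1/12}P_*+o(1)\big)\,\nu^{1/24}.
$$

*For $\nu=0$, the first crests instead tend, as $\delta\to0$, to the height $1+2\sqrt{1-k^2/8}<3$. This equals $1+\sqrt2$ at $k=k_{\max}=2$.*

The condition on $r_0$ holds almost surely for Gaussian noise that excites the mode $k$. The first stage of weak-noise MI therefore stays below the rogue threshold in the cubic equation, and passes any threshold when $\nu$ is large.

Both theorems follow from one proposition. Let $X(a,t)$ be odd in $a$, with $X-a$ periodic, and let $\rho_0$ be even and periodic. For $t<t_c$ define $A,v,S$ by

$$
A(X,t)=\sqrt{\rho_0/J},\qquad v(X,t)=X_t,\qquad S_y=v ,
$$

with $S$ fixed up to a function of $t$. Then $\mathcal DA=0$, where $\mathcal D=\partial_t+v\partial_y+\frac12v_y$. Define the residuals

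$$
Z=S_t+\tfrac12v^2+V[A^2],\qquad R=Z-\frac{\varepsilon^2A_{yy}}{2A}.
$$

**Proposition.** *Assume the following on an interval $[t_1,t_c)$ of length $\asymp1$, uniformly in $\varepsilon$.*

1. *$\mu$, $1/\rho_0$ and each derivative of $\rho_0$ and $X-a$ are bounded, and $J\asymp s+a^2$ for $|a|\le\pi$.*
2. *$\|Z\|_{C^1}\le C\varepsilon^2$.*
3. *$\psi=(A+e)e^{iS/\varepsilon}$ is a smooth solution of (2). At $t_1$ there is a periodic $m$ with $\varepsilon m_y=|\psi|^2-A^2$ and $\|e\|_{H^1}+\|m\|\le C\varepsilon$.*

*Then $\mathcal R$, taken over $t\ge t_1$, tends to zero as $\varepsilon\to0$.*

*Proof. Step 1: approach to the focus.* As in Grenier's method [13], we estimate the complex amplitude $B=A+e$. Put $w=V[|B|^2-A^2]/\varepsilon$ and continue $m$ by the second equation below:

$$
\begin{aligned}
\mathcal De&=\tfrac{i\varepsilon}2e_{yy}-i(w+Z/\varepsilon)e-iwA-iRA/\varepsilon,\\
m_t+vm_y&=-\mathrm{Im}(\bar Be_y)+A_y\,\mathrm{Im}\,e .
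\end{aligned}
$$

The continuity equation preserves $\varepsilon m_y=|B|^2-A^2$. Hence $w=G*m$, and

$$
\|w\|,\ \|w_y\|\le\|m\|,\qquad\|w\|_\infty\le\tfrac12\|m\|_{L^1}.
$$

Energy estimates give

$$
\begin{aligned}
\|e\|'&\le\|wA\|+\|RA\|/\varepsilon,\\
\|e_y\|'&\le\max(-v_y)\|e_y\|+(\|v_{yy}\|_\infty+C\varepsilon)\|e\|+\|B\|_\infty\|m\|\\
&\qquad+\|w\|_\infty\|A_y\|+\|(RA)_y\|/\varepsilon,\\
\|m\|'&\le\tfrac12\max(v_y)\|m\|+\|B\|_\infty\|e_y\|+\|A_y\|_\infty\|e\|,\\
\|m\|_{L^1}'&\le\max(v_y)\|m\|_{L^1}+\|B\|\,\|e_y\|+\|A_y\|\,\|e\|.
\end{aligned}\tag{11}
$$

We have $v_y=J_t/J$. This is bounded above, since $J_t<0$ near the focus. Taylor's formula gives $0\le J(a,t_c)\le J+sJ_t+Cs^2$, so $-v_y\le1/s+C$.

By evenness, $|J_a|\le C\sqrt J$. Since $\partial_y=J^{-1}\partial_a$, it follows that

$$
|\partial_y^nA|\le CJ^{-(1+3n)/2},\qquad|v_{yy}|\le CJ^{-5/2}.
$$

Integrating with $dy=J\,da$, we get $\|\partial_y^nA\|\le Cs^{1/4-3n/2}$ for $n=1,2,3$. Therefore

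$$
\|RA\|\le C\varepsilon^2s^{-11/4},\qquad\|(RA)_y\|\le C\varepsilon^2s^{-17/4}.
$$

Define

$$
(\mathcal E_0,\mathcal E_1,\mathcal E_2,\mathcal E_3)=\varepsilon^{-1}\big(s^{7/4}\|e\|,\ s^{13/4}\|e_y\|,\ s^{11/4}\|m\|,\ s^{9/4}\|m\|_{L^1}\big).
$$

As long as $\|e\|_\infty\le s^{-1/2}$, the inequalities (11) become

$$
\begin{aligned}
\mathcal E_0'&\le-\tfrac7{4s}\mathcal E_0+Cs^{-1/2}\mathcal E_3+C/s,\\
\mathcal E_1'&\le-\tfrac9{4s}\mathcal E_1+C\mathcal E_0/s+Cs^{-1/4}(\mathcal E_1+\mathcal E_2+\mathcal E_3)+C/s,\\
\mathcal E_j'&\le-\tfrac9{4s}\mathcal E_j+C(\mathcal E_0+\mathcal E_1)/s+C\mathcal E_j\qquad(j=2,3).
\end{aligned}
$$

The terms of order $1/s$ are triangular. For a large constant $K$, the sum $\mathcal E=K^2\mathcal E_0+K\mathcal E_1+\mathcal E_2+\mathcal E_3$ satisfies

$$
\mathcal E'\le(Cs^{-1/2}-s^{-1})\mathcal E+C/s .
$$

Since $s^{-1/2}$ is integrable, $\mathcal E$ is bounded. Thus

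$$
\|e\|\le C\varepsilon s^{-7/4},\qquad\|e_y\|\le C\varepsilon s^{-13/4},\qquad\|e\|_\infty\le C\varepsilon s^{-5/2}. \tag{12}
$$

As $\tau\asymp\varepsilon^{1/2}$, the last bound closes the bootstrap for $s\ge M\tau$ whenever $M$ is large. In that range $|\psi|\le CM^{-1/2}\mathcal H$.

*Step 2: bounds inside the focal region.* Let $Y=y/\lambda$, $T=(t-t_c)/\tau$ and $\Psi=\psi/\mathcal H$. After removing a phase that depends only on $T$,

$$
i\Psi_T+\tfrac12\Psi_{YY}=U\Psi,\qquad U=\frac\tau\varepsilon\big(V(\lambda Y,t)-V(0,t)\big).
$$

Norms are now taken on the circle of length $2\pi/\lambda$, where $|Y|$ is the distance to $0$ and $\langle Y\rangle=1+|Y|$. The force $V_y$ is bounded and power is conserved, so

$$
|U_Y|\le C\varepsilon^{1/4},\qquad\|\Psi\|\le C\varepsilon^{-1/8}. \tag{13}
$$

Fix $M$ large. Let $q(Y)=\tau v/\lambda$, frozen at $T=-M$, and $\mathcal L=-i\partial_Y-q$. At that time, with $a=\ell b$, we have $|Y|\asymp|b|(M+b^2)$ and $J\asymp\tau(M+b^2)$. Hence

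$$
|q^{(n)}|\le C_M\langle Y\rangle^{1/3-n}\quad(n=0,1,2),\qquad A/\mathcal H\le C_M\langle Y\rangle^{-1/3}.
$$

By (12), $\|e/\mathcal H\|\le CM^{-7/4}$ with $C$ independent of $M$, and $\|\mathcal L\Psi(-M)\|\le C$.

Commuting $\mathcal L$ with the equation gives

$$
(i\partial_T+\tfrac12\partial_Y^2-U)\mathcal L\Psi=-iq'\mathcal L\Psi-(iqq'+\tfrac12q''+iU_Y)\Psi .
$$

By (13), therefore,

$$
\|\mathcal L\Psi\|'\le C_M\big(\|\mathcal L\Psi\|+\|\langle Y\rangle^{-1/3}\Psi\|\big)+C\varepsilon^{1/8}.
$$

For any positive Lipschitz weight $\omega$, the continuity equation gives

$$
\|\omega\Psi\|'\le\|q\omega_Y/\omega\|_\infty\|\omega\Psi\|+\|\omega_Y\|_\infty\|\mathcal L\Psi\|. \tag{14}
$$

With $\omega=\langle Y\rangle^{-1/3}$ these two inequalities close. We obtain $\|\mathcal L\Psi\|+\|\langle Y\rangle^{-1/3}\Psi\|\le C_M$ for $|T|\le M$.

Next take $|Y_0|=r\ge1$ and $\omega=(1+|Y-Y_0|/\sqrt r)^{-1}$. Then

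$$
|q\omega_Y/\omega|\le C_Mr^{-1/6},\qquad|\omega_Y|\le r^{-1/2},\qquad\|\omega A/\mathcal H\|\le C_Mr^{-1/12}.
$$

So (14) yields, for $|T|\le M$,

$$
\|\omega\Psi\|\le e^{C_Mr^{-1/6}}\big(CM^{-7/4}+C_Mr^{-1/12}\big). \tag{15}
$$

Since $|\partial_Y|\Psi||\le|\mathcal L\Psi|$, we also have

$$
|\Psi(Y_0)|^2\le C\|\omega\Psi\|\big(\|\omega\Psi\|+\|\mathcal L\Psi\|\big).
$$

Hence $\Psi$ is uniformly bounded. On a given window $|T|\le M_1$, use the operator $\mathcal L$ belonging to $M_1$, but use (15) with $M$ arbitrarily large. This gives

$$
\lim_{r\to\infty}\limsup_{\varepsilon\to0}\ \sup_{|Y|\ge r,\ |T|\le M_1}|\Psi|=0. \tag{16}
$$

*Step 3: the limit.* On $|T|\le M$, $\Psi$ is bounded in $H^1_{\rm loc}$ and $\Psi_T$ in $H^{-1}_{\rm loc}$. Subsequences therefore converge locally uniformly. By (13), any limit $\Psi_\infty$ is a bounded solution of the free Schrödinger equation.

At $T=-M$, Taylor expansion of the rays gives $Y\to Mb+b^3$, $q\to-b$ and $A/\mathcal H\to(M+3b^2)^{-1/2}$. After fixing a constant phase, (12) shows that $\Psi_\infty(\cdot,-M)$ is within $CM^{-7/4}$, in $L^2(\mathbb R)$, of

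$$
\Psi_M=D_0^{-1/2}e^{i(p_0^4/4+Mp_0^2/2+p_0Y)},\qquad p_0^3+Mp_0+Y=0,\quad D_0=M+3p_0^2 .
$$

In the integral for $\mathcal P(Y,-M)$, substitute $p=p_0+\sqrt{D_0}\,r$. Apart from a constant, the phase is $D_0^2(r^2/2+cr^3+r^4/4)$ with $c^2\le1/3$. Its only critical point is $r=0$, uniformly in $c$. Stationary phase gives

$$
\mathcal P(Y,-M)=e^{i\pi/4}\Psi_M\big(1+O(D_0^{-2})\big).
$$

Since $|dY|=D_0\,|dp_0|$, this error also has $L^2$ norm $O(M^{-7/4})$. Tempered solutions of the free equation are determined by their data, and the free flow preserves $L^2$ distances. Thus

$$
\|\Psi_\infty(T)-e^{-i\pi/4}\mathcal P(T)\|_{L^2(\mathbb R)}\le CM^{-7/4}\qquad(|T|\le M).
$$

The modulus $|\Psi|$ does not depend on $M$. Letting $M\to\infty$ shows that $|\Psi|\to|\mathcal P|$ locally uniformly. Large $|Y|$ is covered by (16). For $T\le-M$, both $|\Psi|$ and $|\mathcal P|$ are $O(M^{-1/2})$. Hence $\mathcal R\to0$. ∎

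*Proof of Theorem 2.* Before they cross, the beam rays obey

$$
X_{tt}(a)=-\int_{a-2\pi}^a\frac{\sinh\mu\big(\pi-X(a)+X(a')\big)}{2\sinh\mu\pi}\,\rho_0(a')\,da' .
$$

This is a smooth ordinary differential equation for $X-a$ in each space $C^n$. It depends smoothly on $\mu$ and remains meaningful after crossing. At $\mu=0$ it is linear, with

$$
J=1-(\rho_0/\bar\rho-1)\big(\cosh(\sqrt{\bar\rho}\,t)-1\big).
$$

The first zero of $J$ occurs only at $a=0$, and there $J_t<0<J_{aa}$. These properties persist for small $\mu$, and evenness keeps the zero at $a=0$. This gives hypothesis 1.

The ray equation makes $Z$ independent of $y$, so $S$ can be chosen with $Z=0$ and $S(\cdot,0)=0$. At $t_1=0$ we have $e=m=0$. The proposition applies, and $\varepsilon=2\pi^2\sqrt\nu/L^2$ gives the stated height. ∎

*Proof of Theorem 3. Step 1: a single mode.* By concavity of $\Omega^2$, the fastest mode of the box is adjacent to $k_{\max}$, so $k\sim k_{\max}$. Hence

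$$
\varepsilon\sim2^{1/3}\nu^{-1/6},\qquad\mu^2\sim\varepsilon^2/2 .
$$

The scaled growth rate $\gamma=\sqrt\nu\,\Omega(k)/2$ satisfies $\gamma^2=(1+\mu^2)^{-1}-\varepsilon^2/4=1-O(\varepsilon^2)$.

We use Zel'dovich's rays [17],

$$
X=a-\eta\sin a,\qquad\eta=e^{\gamma t},\qquad\rho_0=1 .
$$

They focus at $t=0$, with $\alpha=\gamma$ and $\beta=1$. Let $V_0$ denote $V$ at $\mu=0$. Since $V_0[A^2]_y=\eta\sin a$, we can choose $S$ so that $S_t+v^2/2+\gamma^2V_0[A^2]=0$ and $S\to0$ as $t\to-\infty$. Then

$$
Z=(1-\gamma^2)V_0[A^2]+\mu^2V_0\big[V[A^2]\big],
$$

which is $O(\varepsilon^2)$ in $C^1$. This verifies hypotheses 1 and 2 on any fixed interval $[t_1,0)$.

For small $\eta$,

$$
A=1+\tfrac12\eta\cos y+O(\eta^2),\qquad S=\gamma\eta\cos y+O(\eta^2).
$$

By the choice of $\gamma$, both $Z$ and $\varepsilon^2A_{yy}/2A$ equal $-\frac14\varepsilon^2\eta\cos y+O(\varepsilon^2\eta^2)$ in $C^1$. Thus $\|RA\|_{H^1}\le C\varepsilon^2\eta^2$.

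Let $\psi^{t_0}$ be the solution that equals $Ae^{iS/\varepsilon}$ at a very early time $t_0$, with $m(t_0)=0$. By (11), the quantity $\mathcal E=\frac14\|e\|+\|e_y\|+\|m\|$ obeys

$$
\mathcal E'\le\big(\tfrac54+C(\eta+\varepsilon+\|e\|_\infty)\big)\mathcal E+C\varepsilon\eta^2 .
$$

Choose $t_1$, independently of $\varepsilon$, so that $\eta$ is small for $t\le t_1$. Since $2\gamma>3/2$, a bootstrap gives $\mathcal E\le C\varepsilon\eta^2$ on $[t_0,t_1]$, uniformly in $t_0$. This is hypothesis 3, and $|\psi^{t_0}|=O(1)$ on that interval.

So $\mathcal R\to0$ for $\psi^{t_0}$, uniformly in $t_0$, with

$$
\mathcal H=(6\gamma/\varepsilon)^{1/4}\sim108^{1/12}\nu^{1/24}.
$$

*Step 2: weak noise selects this mode.* Now fix $\nu\ge0$ and $L$; constants may depend on both. Write $u=e^{2i\bar\rho z}(1+r)$. Then $r_z=\Lambda r+\mathcal N(r)$, where $\Lambda$ is real-linear, $\mathcal N(0)=0$, and, near zero,

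$$
\|\mathcal N(r)-\mathcal N(\tilde r)\|_{H^1}\le C(\|r\|_{H^1}+\|\tilde r\|_{H^1})\|r-\tilde r\|_{H^1}.
$$

Let $\Pi$ be the spectral projection onto the top eigenvalue $\Omega=\Omega(k)$. Fourier decomposition gives $\|e^{z\Lambda}\|\le Ce^{\Omega z}$ and

$$
\vartheta(z):=e^{-\Omega z}\|e^{z\Lambda}(1-\Pi)r_0\|_{H^1}\to0\qquad(z\to\infty).
$$

Compare the solutions with $r(0)=\delta r_0$ and $\tilde r(0)=\delta\Pi r_0+O(\delta^2)$. While $\delta e^{\Omega z}\le c$, Duhamel's formula bounds both by $C\delta e^{\Omega z}$. Gronwall's inequality then gives

$$
\|r-\tilde r\|_{H^1}\le C\delta e^{\Omega z}\Big(\vartheta(z)+\delta+\int_0^z\delta e^{\Omega z'}\vartheta(z')\,dz'\Big).
$$

The right side tends to zero as $\delta\to0$, uniformly on this range. The conservation laws keep both solutions bounded in $H^1$. By continuous dependence, the convergence extends over any further fixed distance.

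For $\nu>0$, after a shift of $x$, we have $\Pi r_0=c_1(1+2i\gamma/\varepsilon)\cos y$ with $c_1>0$. Also

$$
Ae^{iS/\varepsilon}=1+\tfrac12\eta(1+2i\gamma/\varepsilon)\cos y+O(\eta^2).
$$

We may therefore take $1+\tilde r=\psi^{t_0}(\cdot,t+t_0)$ with $e^{\gamma t_0}=2c_1\delta$. This solution focuses at $t_c(\delta)=-t_0$, and Step 1 proves the claim.

For $\nu=0$, take instead a translate of the Akhmediev breather of wavenumber $k$, with its constant phase adjusted. It leaves the cw along the same eigenvector, up to a quadratic error, and its peak is $1+2\sqrt{1-k^2/8}$ [2]. ∎

To conclude, strong nonlocality lowers the MI growth rate to $O(\nu^{-1/2})$, but it also lets rays converge to a caustic before diffraction acts. The resulting peaks grow without bound as $\nu$ increases. Theorem 1 proves this in the presence of finite noise, while Theorems 2 and 3 give the exact leading height and shape. This is consistent with the decline seen in [6] for $\nu>110$, where the beam width and propagation distance were held fixed, whereas here the focusing distance grows at least like $\sqrt\nu$.

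The results are asymptotic in $\nu$. We have not computed $c_0$ or $\mu_0$, and we make no quantitative claim at $\nu\sim10^2$. The rigorous comparison with the cubic equation concerns the weak-noise limit of Theorem 3. The exponents $1/8$ and $1/24$ are exact for the first event, while the sharp exponent at fixed noise strength, which lies between $1/28$ and $1/4$, remains open.
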